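\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\one}{{\mathbf 1}}

\title{On uniform bounds and unbounded solutions for\\ thermo-diffusive systems with complex chemistry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study thermo-diffusive systems with any number of species and reactions, in the whole space, with $L^\infty$ data. Solutions are uniformly bounded in time for acyclic exothermic mechanisms in which no intermediate diffuses faster than heat, and for reversible mechanisms with a common Lewis number and a unique chemical equilibrium. The restriction on the intermediates is sharp. For a standard three-step scheme with bounded ignition rates and an intermediate of Lewis number $\mathrm{Le}<1$, the temperature can be unbounded, and its maximal growth is $(\log t)^{1-\mathrm{Le}+o(1)}$.
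\end{abstract}

\section{Introduction}

We consider a mixture of $N$ species that take part in $R$ reactions. The concentrations $u=(u_1,\dots,u_N)$ and the temperature $v$ solve
\begin{equation}\label{sys}
\begin{aligned}
\partial_tu_i&=\nu_i\Delta u_i+\sum_{r=1}^R\sigma_{ir}q_r(u,v),\qquad 1\le i\le N,\\
\partial_tv&=\kappa\Delta v+\sum_{r=1}^Rh_rq_r(u,v),
\end{aligned}
\end{equation}
for $x\in\Rm^d$, with $\nu_i,\kappa>0$. Here $q_r$ is the rate of the $r$-th reaction, $\sigma_r=(\sigma_{1r},\dots,\sigma_{Nr})$ is its stoichiometric vector, and $h_r$ is the heat it releases. The ratio $\kappa/\nu_i$ is the Lewis number of the $i$-th species. Inert final products are left out. The rates are locally Lipschitz on $[0,\infty)^{N+1}$, and the reaction term in each equation is non-negative where the corresponding unknown vanishes. We only assume about the initial data that
\begin{equation}\label{data}
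0\le u_i(0,x)\le K,\qquad 0\le v(0,x)\le K.
\end{equation}
There is then a unique non-negative solution, which exists for as long as it stays bounded.

For one fuel and one reaction, with $q=ug(v)$, Leontev and Ryzhik~\cite{LR} proved that $v$ is bounded uniformly in time at every Lewis number, ignition nonlinearities included. Real flames involve several reactants, intermediates and reversible steps. We ask whether the temperature remains bounded in that setting. It does for two large classes of mechanisms, but not in general, even when the rates are bounded functions of the temperature.

We begin with irreversible exothermic mechanisms. Assume that
\begin{equation}\label{A1}
h_r>0,\qquad 0\le q_r(u,v)\le C(1+|u|)^Ce^{Cv^\rho},\qquad\text{with }0<\rho<1/R.
\end{equation}
Assume also that each reaction $r$ has a non-empty set $I_r$ of limiting reactants, which it consumes and which no later reaction produces:
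\begin{equation}\label{A2}
\sigma_{ir}<0\quad\text{and}\quad\sigma_{is}\le0\qquad\text{for all $i\in I_r$ and $s\ge r$.}
\end{equation}
Finally, assume that these species do react when hot: there are $\vartheta,c>0$ and $p_r\ge1$ such that
\begin{equation}\label{A3}
q_1+\dots+q_r\ge c\Big(\min_{i\in I_r}u_i\Big)^{p_r}\qquad\text{for $v\ge\vartheta$ and $1\le r\le R$.}
\end{equation}
Conditions \eqref{A2}--\eqref{A3} hold for every acyclic mass action mechanism, of any order, with rates $q_r=g_r(v)u^{\alpha_r}$ and $\liminf_{v\to\infty}g_r(v)>0$. Indeed, number the species so that reactants precede products, order the reactions by their last reactant, and let $I_r$ consist of all reactants. They also hold for the chain-branching scheme $F\to Z$, $F+Z\to2Z$, $2Z\to$ products. We call the $i$-th species an \emph{intermediate} if $\sigma_{ir}>0$ for some $r$.

\begin{theorem}\label{thm-irr}
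Assume \eqref{A1}--\eqref{A3}, and that $\nu_i\le\kappa$ for every intermediate. Then there is $C_0$, depending only on the system and on $K$, such that every solution to \eqref{sys}--\eqref{data} is global and satisfies
\begin{equation}\label{bound}
|u(t,x)|+v(t,x)\le C_0\qquad\text{for all $t>0$ and $x\in\Rm^d$.}
\end{equation}
\end{theorem}

The other species may have any diffusivities, so the case $N=R=1$ contains the theorem of~\cite{LR}. If the rates grow polynomially and $v(0,\cdot)\ge\vartheta$, no restriction on the diffusivities is needed at all. To see this, regard $v$ as one more species, replace it by $\max(v,\vartheta)$ in the rates, and append a passive temperature that diffuses faster than everything else. In the same way, the theorem bounds every isothermal acyclic mass action network.

Our second class consists of the reversible mechanisms of chemical thermodynamics~\cite{Gio}, in which $q_r$ changes sign and cycles are unrestricted. Let $\sigma_r=\alpha_r'-\alpha_r$ with $\alpha_r,\alpha_r'\in{\mathbb Z}_+^N$. Assume that mass and energy are conserved: there are $m\in(0,\infty)^N$ and $E\in\Rm^N$ such that
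\begin{equation}\label{B1}
m\cdot\sigma_r=0,\qquad h_r=-E\cdot\sigma_r.
\end{equation}
Below some temperature $\vartheta>0$ the kinetics may be arbitrary. For $v\ge\vartheta$ we require detailed balance:
\begin{equation}\label{B2}
q_r=g_r(v)A_r(u,1/v),\qquad A_r(u,\beta)=u^{\alpha_r}-e^{\sigma_r\cdot(b+\beta E)}u^{\alpha_r'},\qquad c\le g_r(v)\le Ce^{Cv^\rho},
\end{equation}
with $b\in\Rm^N$ and $0<\rho<1$. A stoichiometric class is the intersection of $[0,\infty)^N$ with a translate of the span of the $\sigma_r$. We exclude false equilibria:
\begin{equation}\label{B3}
\text{for each $\beta\in[0,1/\vartheta]$, each class contains at most one common zero of the $A_r(\cdot,\beta)$.}
\end{equation}
This holds, for instance, if every species other than a free atom has a dissociation step. The equilibrium concentrations are then monomials in those of the atoms, and such a state is the minimizer of the free energy in its class.

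\begin{theorem}\label{thm-rev}
Assume \eqref{B1}--\eqref{B3} and $\nu_1=\dots=\nu_N=\nu$, with any $\nu,\kappa>0$. Then every solution to \eqref{sys}--\eqref{data} is global and satisfies \eqref{bound}.
\end{theorem}

The main result of this paper is that the restriction on the intermediates in Theorem~\ref{thm-irr} cannot be relaxed. Consider a fuel $u$ that breaks into a heavy intermediate $z$ and a light intermediate $w$, each of which then burns:
\begin{equation}\label{three}
\begin{aligned}
u_t&=\Delta u-ug_1(v),\\
z_t&=\Delta z+ug_1(v)-zg_2(v),\\
w_t&=\mu\Delta w+ug_1(v)-wg_3(v),\\
v_t&=\Delta v+ug_1(v)+zg_2(v)+wg_3(v).
\end{aligned}
\end{equation}
This is the structure of the usual global schemes for a hydrocarbon in excess air~\cite{JL}, with $z$ standing for CO and $w$ for H$_2$. The Lewis number of $w$ is $1/\mu$. Let the $g_j$ be any bounded, Lipschitz, non-decreasing functions such that
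\begin{equation}\label{C1}
g_j=0\ \text{ on }[0,\theta_j],\qquad g_j>0\ \text{ on }(\theta_j,\infty),\qquad 0<\theta_1<\min(\theta_2,\theta_3),
\end{equation}
and such that, for some $p\ge1$,
\begin{equation}\label{C2}
g_1(v)\ge c(v-\theta_1)^p\qquad\text{for }\theta_1\le v\le\theta_1+1.
\end{equation}
If $\mu\le1$, all solutions are uniformly bounded by Theorem~\ref{thm-irr}.

\begin{theorem}\label{thm-grow}
Let $\mu>1$ and $d\ge1$, and assume \eqref{C1}--\eqref{C2}. Every solution to \eqref{three} with bounded non-negative data is global, and
\begin{equation}\label{upper}
\|v(t)\|_\infty\le C_\eps\big(\log(2+t)\big)^{1-1/\mu+\eps}\qquad\text{for every }\eps>0.
\end{equation}
There is a smooth, bounded, non-negative initial condition for which
\begin{equation}\label{lower}
\sup_{s\le t}\|v(s)\|_\infty=(\log t)^{1-1/\mu+o(1)}\qquad\text{as }t\to\infty.
\end{equation}
In particular, all solutions to \eqref{three} are uniformly bounded if and only if $\mu\le1$.
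\end{theorem}

The role of the Lewis number is thus reversed. A light fuel is the easy case of the one-step problem, while a light intermediate makes the uniform bound false. The initial condition in \eqref{lower} is specially constructed, and the proof uses that $u$ and $z$ have unit Lewis number. We do not know what happens without this last property. We also leave open reversible mechanisms with unequal diffusivities.

We now recall the earlier work. For one reaction, the heat kernel comparison of Martin and Pierre~\cite{MP} gives a uniform bound when $\nu\ge\kappa$. For $\nu<\kappa$, Collet and Xin~\cite{CX} obtained a $\log\log t$ bound for polynomial rates, and Herrero, Lacey and Vel\'azquez~\cite{HLV} proved global existence for exponential rates. Uniform bounds were obtained by Chen and Qi~\cite{CQ} for $g(v)=v$ on the line, by La, Roquejoffre and Ryzhik~\cite{LRR} when $g'(0)>0$, and then in~\cite{LR}. Wang~\cite{W1} extended the last result to $g(v)\le Ce^{Cv^\rho}$ with $\rho<\kappa/(\kappa-\nu)$; see~\cite{DA} for bounded domains. In~\cite{W2} he constructed solutions that blow up in finite time above this exponent, for $\nu$ close to $\kappa$. We do not try to match his range of $\rho$: the growth in Theorem~\ref{thm-grow} has nothing to do with fast growth of the rates. Systems with many species have mostly been studied in bounded domains~\cite{P}, where the conserved total mass is finite. On the line with bounded data, the reaction $A\rightleftharpoons2B$ was analyzed in~\cite{GS}. We know of no earlier uniform bound for general mechanisms with non-decaying data, and of no earlier unbounded solution for an acyclic one.

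Let us describe the ideas. As in~\cite{LR}, we treat hot and cold regions separately. The proof there uses that the fuel is a priori bounded and decays exponentially where it is hot. Both facts are lost in \eqref{sys}: intermediates obey no a priori bound, and a reactant that is in excess survives. We stop at a single scale, at which the averaged temperature reaches a given level, and show that below this scale the chemistry becomes geometrically quieter. For Theorem~\ref{thm-irr}, one of the limiting reactants must decrease at each scale. An alternative of this kind is used for segregated populations in~\cite{CKL}. For Theorem~\ref{thm-rev}, we combine the entropy inequality with the singular integral that relates temperature and concentration in~\cite{HLV,LRR}.

The growth in Theorem~\ref{thm-grow} comes from a source on a shrinking sphere, which is felt much more strongly at the center by a fast diffusion than by a slow one. This effect goes back to the Petrovskii criterion~\cite{Pet}. It was proposed as a route to blow-up in~\cite[Section~4]{HLV} and is used in~\cite{W2}. The difficulty is to make a flame with fixed, bounded kinetics follow such a path over many scales. We do this by letting it run along the outermost nodal line of a caloric polynomial of high degree. The light intermediate accumulates at the center, and a second flame, launched from far away, arrives just in time to burn it.

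Sections~\ref{sec-irr}, \ref{sec-rev} and~\ref{sec-grow} contain the proofs of the three theorems. The decay estimate used in Section~\ref{sec-irr} is proved in Section~\ref{sec-lem}. Throughout, $c$ and $C$ are positive constants that depend only on the system and on $K$.

\section{The proof of Theorem~\ref{thm-irr}}\label{sec-irr}

\subsection{Heat potentials and a decay estimate in hot cylinders}

Let $G_a(t,x)=(4\pi at)^{-d/2}e^{-|x|^2/(4at)}$, let $\cS_a(t)$ be the convolution with $G_a(t,\cdot)$, and set
\[
\cG_af(t)=\int_0^t\cS_a(t-s)f(s)\,ds.
\]
The comparison of~\cite{MP} is
\begin{equation}\label{MP}
G_{a'}\le(a/a')^{d/2}G_a\qquad\text{for }a'\le a.
\end{equation}
We write $Q_\ell(t,x)=(t-\ell^2,t]\times B_\ell(x)$, and $(f)_Q$ for the average of $f$ over $Q$.

Set $f_r=q_1+\dots+q_r$ and $f_0=0$. By \eqref{A2},
\begin{equation}\label{sub}
\partial_tu_i-\nu_i\Delta u_i\le Cf_{r-1}-cq_r\qquad\text{for }i\in I_r.
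\end{equation}
A species that is not an intermediate satisfies $u_i\le K$. For an intermediate, \eqref{MP} gives $u_i\le K+C\cG_\kappa f_R$. As all $h_r$ are positive, in both cases
\begin{equation}\label{uv}
u_i\le K+Cv.
\end{equation}
The next lemma says that the heat released in a hot cylinder is controlled independently of its size. Its proof is given in Section~\ref{sec-lem}.

\begin{lemma}\label{lem-hot}
Assume \eqref{A1}--\eqref{A3}, and let $Q=Q_{\ell_0}(t_0,x_0)$ with $t_0>\ell_0^2$. Suppose that, for some $A,n\ge1$,
\[
v\ge\vartheta\ \text{ and }\ f_R\le e^n\ \text{ in }Q,\qquad (|u|)_Q\le A.
\]
Then, with $\lambda=12^{-R}$ and $C$ independent of $\ell_0$, $A$ and $n$,
\[
\int_{Q_{\lambda\ell_0}(t_0,x_0)}G_\kappa(t_0-s,x_0-y)f_R(s,y)\,dy\,ds\le CAn^R.
\]
\end{lemma}

\subsection{The stopping scale}

Fix $T$ smaller than the maximal existence time, and let $M$ be the supremum of $v$ over $[0,T]\times\Rm^d$. By \eqref{uv}, it suffices to bound $M$ independently of $T$, and we may assume that $M$ is large. Then $|u|\le CM$, and $f_R\le e^n$ with $n=CM^\rho$. Fix $\eps\in(0,1/10)$ such that $6\eps+R\rho<1$, and put $\Lambda=M^{6\eps}$.

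Take a point $(t,x)$ with $0<t\le T$ and $v(t,x)>\Lambda$. By the Duhamel formula, the function
\[
\tau\mapsto[\cS_\kappa((1+\eps)\tau)v(t-\tau)](x)
\]
is continuous. It tends to $v(t,x)$ as $\tau\to0$, and is at most $K<\Lambda$ at $\tau=t$. We may therefore choose $\tau\in(0,t)$ so that, with $t_1=t-\tau$,
\begin{equation}\label{stop}
[\cS_\kappa((1+\eps)\tau)v(t_1)](x)=\Lambda.
\end{equation}
Set $\ell_0=\sqrt{\eps\tau}$ and $Q=Q_{\ell_0}(t,x)$.

We first check that $Q$ is hot. For $(s,y)\in Q$ we have $(1-\eps)\tau\le s-t_1\le\tau$, so
\[
v(s,y)\ge[\cS_\kappa(s-t_1)v(t_1)](y)\ge c[\cS_\kappa((1-2\eps)\tau)v(t_1)](x).
\]
In the integral \eqref{stop}, the points $x'$ with $|x'-x|^2>4\kappa(1+2\eps)\tau\log M$ contribute at most $C$, since $v\le M$. At the remaining points,
\[
G_\kappa((1+\eps)\tau,x-x')\le M^{5\eps}G_\kappa((1-2\eps)\tau,x-x').
\]
Hence $\Lambda\le C+CM^{5\eps}v(s,y)$, and $v\ge cM^\eps\ge\vartheta$ in $Q$.

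\subsection{The reactions after the stopping time}

For $t_1\le s\le t$, define
\[
\Psi(s,y)=G_\kappa(t+\eps\tau-s,x-y),\qquad F_r=\int_{t_1}^t\!\int f_r\Psi\,dy\,ds.
\]
If $i\in I_r$, then \eqref{MP}, \eqref{sub} and \eqref{uv} give
\[
u_i(s)\le K+C\cS_\kappa(s-t_1)v(t_1)+C\int_{t_1}^s\cS_\kappa(s-s')f_{r-1}(s')\,ds'.
\]
This is trivial if $u_i$ is not an intermediate. The same inequality holds for every $i$ with $f_R$ in place of $f_{r-1}$. Integrating against $\Psi(s,\cdot)$ and using \eqref{stop}, we get
\begin{equation}\label{upsi}
\int u_i\Psi\,dy\le C(\Lambda+F_{r-1})\quad\text{for }i\in I_r,\qquad\int|u|\Psi\,dy\le C(\Lambda+F_R).
\end{equation}
Now multiply \eqref{sub} by $\Psi$ and integrate. As $\Psi_s+\kappa\Delta\Psi=0$, this gives
\[
F_r\le C(\Lambda+F_{r-1})+C\int_{t_1}^t\!\int u_i|\Delta\Psi|\,dy\,ds.
\]
We have $|\Delta\Psi|\le C\tau^{-1}(1+|x-y|^2/\tau)\Psi$. If $C_1$ is a large enough constant, the region $|x-y|^2>C_1\tau\log M$ contributes at most $C$ to the last integral, because $u_i\le CM$. On its complement we use \eqref{upsi}. Thus $F_r\le C(\Lambda+F_{r-1})\log M$, and by induction
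\[
F_R\le C\Lambda(\log M)^R.
\]
Since $\Psi\ge c\ell_0^{-d}$ in $Q$, the second bound in \eqref{upsi} shows that Lemma~\ref{lem-hot} applies with $A=C\Lambda(\log M)^R$.

Outside $Q_{\lambda\ell_0}(t,x)$ we have $G_\kappa(t-s,x-y)\le C\Psi(s,y)$. The Duhamel formula on $[t_1,t]$ therefore yields
\[
v(t,x)\le C\Lambda+CF_R+CAn^R\le CM^{6\eps+R\rho}(\log M)^R.
\]
The same bound is obvious at points where $v\le\Lambda$. Taking the supremum and recalling that $6\eps+R\rho<1$, we conclude that $M\le C$.~$\Box$

\section{The proof of Theorem~\ref{thm-rev}}\label{sec-rev}

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the span of the $\sigma_r$. Both $\Pi u$ and $m\cdot u$ solve the heat equation. Hence $u$ stays in the compact set ${\cal K}=\{u\ge0:\ m\cdot u\le K\sum_im_i\}$, and only $v$ has to be bounded. By continuous dependence, we may assume that $\inf_xu_i(0,x)>0$ for all $i$; the constants will not depend on these infima. Then $u_i$ is bounded away from zero on compact time intervals. With $e=E\cdot u$, we have
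\begin{equation}\label{energy}
\partial_t(v+e)-\kappa\Delta(v+e)=(\nu-\kappa)\Delta e.
\end{equation}

\subsection{The distance to the chemical equilibrium}

Set $\cD(u,\beta)=\sum_rA_r(u,\beta)^2$. The \L ojasiewicz inequality~\cite[Theorem~6.4]{BM} states that if $f$ and $g$ are continuous subanalytic functions on a compact subanalytic set, and $g$ vanishes wherever $f$ does, then $|g|^p\le C|f|$ for some $p$. By \eqref{B3}, there is thus $p\ge2$ such that
\begin{equation}\label{loj}
|u-u'|^p\le C\big(\cD(u,\beta)+\cD(u',\beta)+|\Pi(u-u')|^2\big)\qquad\text{for }u,u'\in{\cal K},\ \beta\in[0,1/\vartheta].
\end{equation}
Fix a point $(t,x)$, with $t$ positive and smaller than the maximal existence time. Let
\[
\eta(u)=\sum_iu_i(\log u_i-1+b_i),
\]
and let $U(\beta)$ minimize $\eta(u)+\beta E\cdot u$ over the class of $u(t,x)$. If $A_r(U(\beta),\beta)$ were non-zero, a small step in the direction $A_r\sigma_r$ would stay in the class and decrease this function. Hence $\cD(U(\beta),\beta)=0$. As $\eta$ is uniformly convex on $\cal K$, we also have
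\begin{equation}\label{Ulip}
|U(\beta)-U(\beta')|\le C|\beta-\beta'|.
\end{equation}

\subsection{The oscillation of the temperature}

For $\ell\le\sqrt t$, write $Q_\ell=Q_\ell(t,x)$ and
\[
\bar v(\ell)=(v)_{Q_\ell},\qquad\cO(\ell)=\big(|v-\bar v(\ell)|^p\big)_{Q_\ell}^{1/p},\qquad\cE(\ell)=\inf_{\bar e\in\Rm}\big(|e-\bar e|^p\big)_{Q_{\ell/2}}^{1/p}.
\]
The operator $\Delta\cG_\kappa$ is bounded on $L^p(\Rm_+\times\Rm^d)$. Apply the Duhamel formula to \eqref{energy} and split $e$ into its parts inside and outside $B_{2\sqrt t}(x)$. On $Q_{\sqrt t}$ the contribution of the outer part is bounded pointwise. This gives
\begin{equation}\label{top}
\bar v(\sqrt t)+\cO(\sqrt t)\le C.
\end{equation}
Similarly, for any constant $\bar e$, the function
\[
v+e-\bar e-(\nu-\kappa)\Delta\cG_\kappa\big[(e-\bar e)\one_{Q_{\ell/2}}\big]
\]
is caloric in $Q_{\ell/2}$. The interior estimates for the heat equation give $\cO(\lambda\ell)\le C\lambda\cO(\ell)+C_\lambda\cE(\ell)$ for all $\lambda<1/4$. We fix $\lambda$ so that
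\begin{equation}\label{camp}
\cO(\lambda\ell)\le\tfrac14\cO(\ell)+C\cE(\ell),
\end{equation}
and set $\ell_k=\lambda^k\sqrt t$. As $\cE$ is bounded, \eqref{top} and \eqref{camp} imply that
\begin{equation}\label{bmo}
|\bar v(\ell_{k+1})-\bar v(\ell_k)|\le C\cO(\ell_k)\le C\qquad\text{for all }k\ge0.
\end{equation}

\begin{lemma}\label{lem-eq}
If $\ell=\ell_k$ and $\bar v(\ell)\ge\Lambda\ge2\vartheta$, then, with $C$ independent of $\Lambda$,
\[
\cE(\ell)\le C\big(\ell^{-2/p}+\lambda^{2k/p}+\Lambda^{-1}\cO(\ell)\big).
\]
\end{lemma}

\noindent{\bf Proof.} Write $\bar v=\bar v(\ell)$. Let $\Sigma$ be a convex function with $\Sigma'(v)=-1/\max(v,\vartheta)$. The reaction terms contribute to the time derivative of $\eta(u)+\Sigma(v)$ the quantity
\[
\sum_rq_r\,\sigma_r\cdot\big(\log u+b-\Sigma'(v)E\big).
\]
For $v\ge\vartheta$, its $r$-th term has the form $-g_r(a-a')\log(a/a')$, where $a$ and $a'$ are the two bounded terms of $A_r$. The sum is then at most $-c\cD(u,1/v)$. For $v<\vartheta$ it is at most $C$, since the reaction term in the equation for $u_i$ lies between $-Cu_i$ and $C$. Put
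\[
\eta_1=\eta(u)-\Sigma'(\bar v)e,\qquad\eta_2=\Sigma(v)-\Sigma(\bar v)-\Sigma'(\bar v)(v-\bar v).
\]
Then $|\eta_1|\le C$ and $0\le\eta_2\le C|v-\bar v|$. By convexity and \eqref{energy},
\[
\partial_t(\eta_1+\eta_2)-\Delta(\nu\eta_1+\kappa\eta_2)\le-c\cD\one_{\{v\ge\vartheta\}}+C\one_{\{v<\vartheta\}}.
\]
We test this with a cut-off that equals one in $Q_{\ell/2}$ and vanishes near the parabolic boundary of $Q_\ell$. On the set $\{v<\vartheta\}$ we have $1\le2|v-\bar v|/\Lambda$. Using \eqref{bmo}, we obtain
\[
\big(\cD\one_{\{v\ge\vartheta\}}+\one_{\{v<\vartheta\}}\big)_{Q_{\ell/2}}\le C\ell^{-2}+C\big(\cO(\ell)/\Lambda\big)^p.
\]
The bounded caloric function $\Pi u$ oscillates by at most $C\ell/\sqrt t=C\lambda^k$ in $Q_{\ell/2}$. At the points of $Q_{\ell/2}$ where $v\ge\vartheta$, \eqref{loj} and \eqref{Ulip} thus give
\[
|u-U(1/\bar v)|^p\le C\big(\cD(u,1/v)+\lambda^{2k}+|v-\bar v|^p/\Lambda^p\big).
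\]
At the other points the left side is bounded. Averaging, and taking $\bar e=E\cdot U(1/\bar v)$, proves the lemma.~$\Box$

\subsection{The end of the proof}

By \eqref{top}, \eqref{camp} and Lemma~\ref{lem-eq}, we can fix a constant $\Lambda\ge\bar v(\ell_0)$ such that
\begin{equation}\label{iter}
\cO(\ell_{k+1})\le\tfrac12\cO(\ell_k)+C\big(\ell_k^{-2/p}+\lambda^{2k/p}\big)\qquad\text{whenever }\bar v(\ell_k)>\Lambda.
\end{equation}
Let $n$ be the last index with $\ell_n\ge1$, or $n=0$ if $t<1$. Let $j$ be the last index not exceeding $n$ for which $\bar v(\ell_j)\le\Lambda$. The error terms in \eqref{iter} are geometric, and their sum over $j<k<n$ is bounded. Hence $\sum_{j\le k<n}\cO(\ell_k)\le C$, and \eqref{bmo} gives
\[
\bar v(\ell_k)\le C(1+k-n)\qquad\text{for all }k\ge n.
\]
Suppose that $t\le T$, and let $M$ be the larger of $1$ and the supremum of $v$ up to the time $T$. The source in the equation for $v$ is at most $Ce^{CM^\rho}$ in absolute value, and $\ell_n\le1/\lambda$. Interior regularity in $Q_{\ell_n}$ gives, for $k>n$,
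\[
|v(t,x)-\bar v(\ell_k)|\le C\big(M+e^{CM^\rho}\big)\lambda^{k-n}.
\]
Choosing $k-n$ of order $M^\rho$, we get $v(t,x)\le CM^\rho$. Since $(t,x)$ was arbitrary and $\rho<1$, it follows that $M\le C$.~$\Box$

\section{The proof of Theorem~\ref{thm-grow}}\label{sec-grow}

We write $q_1=ug_1(v)$, $q_2=zg_2(v)$ and $q_3=wg_3(v)$. The reaction terms grow at most linearly, so solutions are global.

\subsection{The upper bound}

Non-negativity of $u$, $z$ and $w$ gives
\[
\cG_1q_1\le K,\qquad\cG_1q_2\le2K,\qquad\cG_\mu q_3\le K+\cG_\mu q_1.
\]
By \eqref{MP}, $v\le C+C\cG_\mu q_1$. The bound $\cG_1q_1\le K$ shows that the integral of $q_1$ over the part of $(t-2\ell^2,t-\ell^2)\times B_\ell(y)$ that lies in positive times is at most $C\ell^d$. Moreover, $q_1\le C$. Summing over dyadic scales, we get $\cG_aq_1\le C_a\log(2+t)$ for every $a>0$. For $a>\mu$ and $\lambda>0$, distinguishing whether or not $|y|^2\le4\lambda s$, we have
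\[
G_\mu(s,y)\le e^{\lambda(1-1/\mu)}G_1(s,y)+C_ae^{-\lambda(1/\mu-1/a)}G_a(s,y).
\]
The choice $\lambda=\log\log(3+t)$, with $1/a\le\eps$, gives \eqref{upper}.

\subsection{The initial condition}

For the lower bound it suffices to take $d=1$. Given a large $T$, we construct data, bounded independently of $T$, for which
\begin{equation}\label{goal}
\sup_{t\le T}\|v(t)\|_\infty\ge(\log T)^{1-1/\mu-o(1)}.
\end{equation}
Here and below, $o(1)$ refers to $T\to\infty$. Set
\[
\theta=\theta_1,\qquad\theta'=\min(\theta_2,\theta_3),\qquad\Theta=3\max(\theta_2,\theta_3),\qquad a=\min\Big(\frac\theta{10},\frac{\theta'-\theta}2\Big),
\]
and introduce the scales
\[
L=\sqrt T\log T,\qquad J=\Big\lfloor\frac{\log T}{(\log\log T)^2}\Big\rfloor,\qquad\tau_*=16^{-J}T=T^{1-o(1)},\qquad t_*=T-\tau_*.
\]
We always write $\tau=T-t$. A quantity is called \emph{negligible} if it is $O(e^{-c\log^2T})$ for some $c>0$. Multiplication by a power of $T$ preserves this property.

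Let $\zeta_1,\dots,\zeta_m$ be the zeros of the Hermite polynomial $H_m$, and let $\zeta$ be the largest of them. Recall that $\zeta^2/(2m)\to1$ as $m\to\infty$, see~\cite[Section~6.32]{Sz}. We take the smallest even $m$ with $\zeta^2\ge\log\log T$, so that
\begin{equation}\label{zeta}
\zeta^2=(1+o(1))\log\log T,\qquad m=O(\log\log T).
\end{equation}
The polynomial $\tau^{m/2}H_m(x/(2\sqrt\tau))=\prod_j(x-2\zeta_j\sqrt\tau)$ solves the heat equation in $(t,x)$. Its outermost nodal lines are $x=\pm X(t)$, where $X(t)=2\zeta\sqrt\tau$. Define
\[
P(t,x)=\theta-\frac1T+\frac a{(2L)^m}\prod_{j=1}^m\big(x-2\zeta_j\sqrt\tau\big),\qquad\delta=\frac a4\Big(\frac{\sqrt{\tau_*}}{2L}\Big)^m.
\]
By \eqref{zeta}, $\log(1/\delta)=O(\log T/\log\log T)$, so $\delta=T^{-o(1)}$. For $0\le t\le t_*$ and $|x|\le L$ we have
\begin{equation}\label{P}
|P-\theta+T^{-1}|\le a,\qquad P(t,\pm X(t))=\theta-T^{-1},\qquad P\ge\theta+3\delta\ \text{ if }|x|\ge X(t)+\sqrt\tau.
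\end{equation}

We will use three times the following classical fact~\cite{BNS}. If a Lipschitz function $f$ vanishes on $[s_0,s_1]$ and at $s_2$, and is positive on $(s_1,s_2)$, with $s_0<s_1<s_2$, then there are $c_0>0$ and a solution to $\phi''+c_0\phi'+f(\phi)=0$ with $\phi'<0$, $\phi(-\infty)=s_2$ and $\phi(+\infty)=s_0$. We extend the $g_j$ by zero to negative arguments. Let $(c_0,\phi)$ be such a wave for
\[
f(v)=(\Theta-v)g_2(v),
\]
connecting $\Theta$ to $0$. It decays exponentially at $+\infty$. The solution
\[
\Phi(t,x)=\phi\big(x+3L+c_0(t_*-t)\big)
\]
of $\Phi_t=\Phi_{xx}+f(\Phi)$ moves to the right and reaches $-3L$ at the time $t_*$. Our initial condition is
\[
\begin{aligned}
u_0&=P(0,x)\one_{\{|x|\le X(0)\}},& v_0&=P(0,x)\one_{\{X(0)<|x|\le L\}}+\Phi(0,x)\one_{\{x<-L\}},\\
w_0&=0,& z_0&=\Theta-v_0-2u_0.
\end{aligned}
\]
All four functions take values in $[0,\Theta]$. They describe a cold pocket of fuel, surrounded by gas slightly above the temperature $\theta$, and a distant flame burning $z$. The equations give, for all times,
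\begin{equation}\label{cons}
v+2u+z=\Theta+\cG_1q_3.
\end{equation}
In addition, $u\le\cS_1(t)u_0\le C\cS_\mu(t)u_0$, so that $w\le\cG_\mu q_1\le Ct\cS_\mu(t)u_0$. Since $X(0)\le L/4$,
\begin{equation}\label{far}
\text{$w\le CT$ for $t\le T$, and $u$, $w$ are negligible for $t\le T$, $|x|\ge L/2$.}
\end{equation}

\subsection{The distant flame does not arrive early}

\begin{lemma}\label{lem-fuse}
Let $t\le t_*$. Then $v<\theta'$ for $x\ge-2L$, and $q_3$ is negligible everywhere. Moreover, $u+v-P$ is negligible for $|x|\le L/2$, and $v-\Phi$ is negligible for $x\le-2L$.
\end{lemma}

\noindent{\bf Proof.} Let $P^0=\cS_1(t)[P(0,\cdot)\one_{\{|x|\le L\}}]$. Then $P^0\le\theta+a$, and $P^0$ is negligible for $x\le-2L$. The function $P^0-P$ is bounded and caloric for $|x|\le L$ and vanishes there at $t=0$. It is thus negligible for $|x|\le L/2$.

Let $t'\in(0,t_*]$ be the largest time such that $v<\theta'$ for all $t<t'$ and $x\ge-2L$. Up to this time, $q_2$ and $q_3$ vanish for $x\ge-2L$, and $q_3$ is negligible everywhere by \eqref{far}. The function $F=u+v-P^0$ solves $F_t-F_{xx}=q_2+q_3$. For $x<-2L$, both $v-F$ and $z-(\Theta-F)$ are negligible, by \eqref{cons} and \eqref{far}. So there is a negligible $\eps>0$ such that, for $t<t'$,
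\[
\big|F_t-F_{xx}-\one_{\{x<-2L\}}f(F)\big|\le\eps,\qquad|F(0,\cdot)-\Phi(0,\cdot)|\le\eps.
\]
We use barriers of the Fife--McLeod type~\cite{FM}:
\[
F^\pm=\Phi(t,x\mp\xi(t))\pm\omega(t),\qquad\omega=\eps(1+t),\qquad\xi(t)=C_1\int_0^t\omega(s)\,ds.
\]
The function $f$ is non-increasing near $0$ and near $\Theta$, and $|\phi'|\ge c$ when $\phi$ is away from these two values. Hence $\pm(f(\phi\pm\omega)-f(\phi))\le C_1\omega|\phi'|$ for a suitable constant $C_1$, and
\[
\pm\big(F^\pm_t-F^\pm_{xx}-f(F^\pm)\big)\ge\eps.
\]
For $x\ge-2L$ the functions $F^\pm$ are negligible, so $f(F^\pm)=\one_{\{x<-2L\}}f(F^\pm)$ everywhere. The comparison principle gives $F^-\le F\le F^+$, and $F-\Phi$ is negligible for $t\le t'$.

In particular, for $x\ge-2L$ we get $v\le P^0+F\le\theta+a+o(1)$. This stays below $\theta'$ by a fixed margin, so $t'=t_*$. All the claims follow.~$\Box$

\subsection{The pocket shrinks along the nodal line}

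\begin{lemma}\label{lem-pocket}
For $t\le t_*$ we have
\[
u\ge\frac\theta2\quad\text{if }|x|\le\tfrac34X(t),\qquad\qquad u\le\frac\theta8\quad\text{if }X(t)+2\sqrt\tau\le x\le\frac L2.
\]
\end{lemma}

\noindent{\bf Proof.} By Lemma~\ref{lem-fuse}, $v_t-v_{xx}=ug_1(v)$ for $|x|\le L/2$, and $u+v$ differs there from $P$ by much less than $1/T$.

In the region $|x|\le X(t)$, the temperature vanishes at $t=0$, and is below $\theta$ on the lateral boundary by \eqref{P}. The maximum principle gives $v\le\theta$ in this region. No reaction takes place there, and $v$ is caloric. We compare it with the caloric function
\[
B(t,x)=\int_{1/\sqrt T}^{2\zeta/\sqrt{\tau_*}}\cosh(kx)e^{-k^2\tau}\,\frac{dk}k.
\]
With $x=2y\sqrt\tau$ and $s=k\sqrt\tau$, this is the integral of $\cosh(2ys)e^{-s^2}/s$ over an interval that contains $[1,2\zeta]$ and is contained in $[4^{-J},\infty)$. Therefore $B\ge ce^{\zeta^2}/\zeta$ for $|y|=\zeta$. For $|y|\le3\zeta/4$, splitting the integral at $s=1/\zeta$ gives $B\le C(J+\zeta e^{9\zeta^2/16})$. Hence, for $|x|\le\frac34X(t)$,
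\[
v\le C\zeta e^{-\zeta^2}\big(J+\zeta e^{9\zeta^2/16}\big)=o(1),
\]
where we used $e^{\zeta^2}\ge\log T$, \eqref{zeta} and the definition of $J$. So $u\ge\theta-a-o(1)\ge\theta/2$ there.

For the second claim, let $X_1(t)=X(t)+\sqrt\tau$. In the region $X_1(t)\le x\le L/2$ we have $u+v\ge\theta+2\delta$, so
\begin{equation}\label{vsub}
v_t-v_{xx}\ge f_\delta(v),\qquad f_\delta(v)=(\theta+\delta-v)g_1(v).
\end{equation}
Also, $v\ge\theta+\delta$ at $t=0$ and, by \eqref{far}, at $x=L/2$. Let $\psi$ be the increasing wave
\[
\psi''-c_1\psi'+f_\delta(\psi)=0,\qquad\psi(-\infty)=-1,\quad\psi(0)=0,\quad\psi(+\infty)=\theta+\delta.
\]
Integrating the equation shows that $\psi'\le c_1(\psi+1)$, with equality while $\psi\le\theta$. Multiplying it by $\psi'$ and using \eqref{C2}, we get
\[
c\delta^{p+2}\le\int_\theta^{\theta+\delta}f_\delta(s)\,ds=c_1\int_\Rm(\psi')^2\le Cc_1^2.
\]
Thus $c_1\ge T^{-o(1)}$, while $|X_1'(t)|\le T^{-1/2+o(1)}$. It follows that $\psi(x-X_1(t))$ is a subsolution to \eqref{vsub}. It lies below $v$ on the parabolic boundary of the region, hence inside. Consequently, $v\ge\theta$ when $x-X_1(t)\ge c_1^{-1}\log(1+\theta)$. This distance is less than $\sqrt{\tau_*}$. At such points, $u\le a+o(1)\le\theta/8$.~$\Box$

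\subsection{The light intermediate accumulates}

For $0\le j\le J$, let $\tau_j=4^{-j}T$ and $t_j=T-\tau_j$. For $j\ge1$, let
\[
Y_j=\big[(2\zeta+2)\sqrt{\tau_j},\,(2\zeta+3)\sqrt{\tau_j}\big].
\]
By Lemma~\ref{lem-pocket}, $u(t_{j-1},x)\ge\theta/2$ for $|x|\le3\zeta\sqrt{\tau_j}$. As $\zeta$ is large, $\cS_1(t_j-t_{j-1})u(t_{j-1})\ge\theta/4$ on $Y_j$. On the other hand, $u(t_j)\le\theta/8$ on $Y_j$. The Duhamel formula for $u$ and \eqref{MP} give
\[
\int_{t_{j-1}}^{t_j}\cS_\mu(t_j-s)q_1(s)\,ds\ge\frac1{\sqrt\mu}\int_{t_{j-1}}^{t_j}\cS_1(t_j-s)q_1(s)\,ds\ge\frac\theta{8\sqrt\mu}\one_{Y_j}.
\]
We apply $\cS_\mu(t_*-t_j)$ and sum over $j$. Since $\tau_*\le4^{-J}\tau_j$, for $|x|\le\sqrt{\tau_*}$ we obtain
\[
\cG_\mu q_1(t_*,x)\ge c\sum_{j=1}^J\int_{Y_j}G_\mu(\tau_j-\tau_*,x-y)\,dy\ge cJe^{-(\zeta+3)^2/\mu}.
\]
Now $w=\cG_\mu q_1-\cG_\mu q_3$, and the last term is negligible at the time $t_*$. By \eqref{zeta},
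\begin{equation}\label{wbig}
w(t_*,x)\ge M_T\quad\text{for }|x|\le\sqrt{\tau_*},\qquad\text{where }M_T=(\log T)^{1-1/\mu-o(1)}.
\end{equation}

\subsection{The ignition of the intermediate}

By \eqref{cons}, $2u+z\ge\Theta-v$ at all times. With $\underline g=\min(g_1/2,g_2)$, it follows that
\[
v_t-v_{xx}\ge(2u+z)\underline g(v)\ge\big(\tfrac23\Theta-v\big)\underline g(v).
\]
Let $(c_2,\underline\phi)$ be the decreasing wave for the last nonlinearity that connects $2\Theta/3$ to $-1$, with $\underline\phi(0)=0$. Lemma~\ref{lem-fuse} shows that $v(t_*,x)\ge2\Theta/3$ for $x\le-4L$. Hence
\[
v(t,x)\ge\underline\phi\big(x+4L-c_2(t-t_*)\big)\qquad\text{for }t\ge t_*.
\]
In particular, $v\ge\Theta/2>\theta_3$ for $x\le L$ and $t\ge t^\flat:=t_*+6L/c_2$. There we have
\[
w_t\le\mu w_{xx}+C-c_3w,\qquad c_3=g_3(\Theta/2)>0.
\]
Set $t^\sharp=t^\flat+L$. Then $t^\sharp-t_*\le CL\le\tau_*$, so $t^\sharp\le T$. On $[t^\flat,t^\sharp]\times[-L,L]$ we compare $w$ with
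\[
\frac C{c_3}+CT\Big(e^{-c_3(t-t^\flat)}+\frac{\cosh(kx)}{\cosh(kL)}\Big),\qquad k=\sqrt{c_3/\mu}.
\]
Together with \eqref{far}, this gives $w(t^\sharp,\cdot)\le C$ on the whole line.

The intermediate has disappeared too quickly to diffuse away, so it has turned into heat. To make this precise, let $\chi(x)=1/\cosh(x/\sqrt{\tau_*})$, so that $|\chi''|\le\chi/\tau_*$. Since $(v+w)_t\ge(v+\mu w)_{xx}$,
\[
\frac d{dt}\int(v+w)\chi\,dx\ge-\frac\mu{\tau_*}\int(v+w)\chi\,dx.
\]
By \eqref{wbig}, $\int(v+w)\chi\,dx\ge cM_T\sqrt{\tau_*}$ at the time $t^\sharp$. Hence $\|v(t^\sharp)\|_\infty\ge cM_T-C$, which proves \eqref{goal}.

It remains to use one initial condition for all $T$. Let $W$ and $W'$ be two solutions to \eqref{three} with data in $[0,\Theta]$. The Duhamel formula, \eqref{MP} and the Gronwall inequality give
\[
|W(t)-W'(t)|\le C_T\,\cS_\mu(t)|W(0)-W'(0)|\qquad\text{for }t\le T.
\]
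Therefore, \eqref{goal} survives if the data are mollified at a small enough scale, and changed arbitrarily, within $[0,\Theta]$, outside a large enough interval. Take these intervals for $T=2^k$, with $k$ large, and translate them so that they are well separated. This produces one smooth initial condition for which \eqref{goal} holds for all large $T=2^k$. Together with \eqref{upper}, this gives \eqref{lower}.~$\Box$

\section{The proof of Lemma~\ref{lem-hot}}\label{sec-lem}

Set
\[
\ell_r=12^{-r}\ell_0,\qquad\omega(\ell)=\frac{1+\ell}{1+\ell_0},\qquad\Gamma(t,x)=\max(\sqrt t,|x|)^{-d}.
\]
Note that $G_a\le C_a\Gamma$ for every $a>0$. We prove by induction on $r$ that
\begin{equation}\label{ind}
\int_{Q_\ell(t,x)}\Gamma(t-s,x-y)f_r(s,y)\,dy\,ds\le CAn^r\omega(\ell)^\gamma\qquad\text{for }(t,x)\in Q_{\ell_r}(t_0,x_0),\ 0<\ell\le\ell_r.
\end{equation}
The exponent $\gamma\in(0,1]$ depends only on the system, and may decrease from line to line. The case $r=0$ is trivial, and the case $r=R$ is the lemma. Assume \eqref{ind} for $r-1$, and set $B=An^{r-1}$. In what follows, $i$ ranges over $I_r$.

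Let $Q'\subset Q_{\ell_{r-1}/2}(t_0,x_0)$ be a cylinder of radius $\ell$, and put $P_i=C\cG_{\nu_i}(f_{r-1}\one_{Q'})$, with $C$ as in \eqref{sub}. Then $u_i-P_i$ is a subsolution to the heat equation in $Q'$. The part of $Q'$ that precedes any of its points lies in the cylinder of radius $2\ell$ at that point. The induction hypothesis thus gives
\begin{equation}\label{Pi}
0\le P_i\le CB\omega(\ell)^\gamma\quad\text{in }Q',\qquad\int_{Q'}f_{r-1}\le CB\omega(\ell)^\gamma\ell^d.
\end{equation}
Taking $Q'=Q_{\ell_{r-1}/2}(t_0,x_0)$, the local maximum principle~\cite{Lie} shows that $u_i\le CB$ in $Q_{3\ell_r}(t_0,x_0)$.

Fix $(t,x)\in Q_{\ell_r}(t_0,x_0)$. For $\ell\le2\ell_r$, write $Q_\ell=Q_\ell(t,x)$ and
\[
m_i(\ell)=\sup_{Q_\ell}u_i\le CB.
\]
We test \eqref{sub} with a cut-off that equals one in $Q_{\ell/2}$ and vanishes near the parabolic boundary of $Q_\ell$. This may be done for any $i\in I_r$, so by \eqref{Pi}
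\begin{equation}\label{mass}
\ell^{-d}\int_{Q_{\ell/2}}f_r\le C\min_im_i(\ell)+CB\omega(\ell)^\gamma.
\end{equation}

We now show that the minimum in \eqref{mass} decays. By \eqref{A3} and \eqref{mass}, the average of $(\min_iu_i)^{p_r}$ over $Q_{\ell/2}$ is at most $CB\ell^{-2}$. Let $Q^-=Q_{\ell/2}\cap\{s<t-\ell^2/8\}$. By the Chebyshev inequality, there is an index $i$, depending on $\ell$, such that $u_i\le CB\ell^{-2/p_r}$ on a subset of $Q^-$ of measure at least $|Q^-|/(2N)$. The weak Harnack inequality~\cite{Lie} states that a non-negative supersolution $\varphi$ in $Q_\ell$ satisfies $\inf_{Q_{\ell/4}}\varphi\ge c(\varphi)_{Q^-}$. We apply it to $\varphi=m_i(\ell)-u_i+P_i$, with $Q'=Q_\ell$, and obtain a constant $\delta\in(0,1)$ such that, for this index,
\begin{equation}\label{drop}
m_i(\ell/4)\le(1-\delta)m_i(\ell)+CB\big(\omega(\ell)^\gamma+\ell^{-2/p_r}\big).
\end{equation}
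For the other indices we simply have $m_i(\ell/4)\le m_i(\ell)$.

Consider the radii $\ell^{(k)}=2\cdot4^{-k}\ell_r$, as long as $\ell^{(k)}\ge\sqrt{\ell_0}$. In this range $1/\ell\le\ell/\ell_0\le\omega(\ell)\le2\ell/\ell_0$, so the error in \eqref{drop} at the step $k$ is at most $CB4^{-\gamma k}$. Among the steps between $k/2$ and $k$, some index $i$ is selected at least $\lfloor k/2\rfloor/N$ times. For that index,
\[
m_i(\ell^{(k)})\le CB(1-\delta)^{k/(2N)}+CB4^{-\gamma k/2}.
\]
Therefore,
\begin{equation}\label{mdecay}
\min_im_i(\ell)\le CB\omega(\ell)^\gamma
\end{equation}
for $\sqrt{\ell_0}\le\ell\le2\ell_r$. Since the $m_i$ are non-decreasing and $\omega(\sqrt{\ell_0})^2\le2\omega(0)$, the bound \eqref{mdecay} extends to all $\ell\le2\ell_r$ after halving $\gamma$. If the above range of radii is empty, then $\ell_0\le C$, and \eqref{mdecay} is trivial because $\omega\ge c$.

Combining \eqref{mass} and \eqref{mdecay} with $f_r\le e^n$, we arrive at
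\[
\ell^{-d}\int_{Q_\ell}f_r\le C\min\big(B\omega(\ell)^\gamma,\,e^n\ell^2\big)\qquad\text{for }0<\ell\le\ell_r.
\]
The left side of \eqref{ind} is at most a constant times the sum of these quantities over the radii $2^{-k}\ell$, $k\ge0$. The radii larger than one contribute at most $CB\omega(\ell)^\gamma$. At most $C(n+\log(1+\ell_0))$ radii lie between $e^{-n}(1+\ell_0)^{-1}$ and one, and each contributes at most $CB(1+\ell_0)^{-\gamma}$. The remaining radii contribute at most $C(1+\ell_0)^{-2}$. The total is bounded by $CBn\,\omega(\ell)^{\gamma/2}$. This is \eqref{ind} for $r$, and the lemma follows.~$\Box$

\begin{thebibliography}{99}

\bibitem{BNS} H.~Berestycki, B.~Nicolaenko and B.~Scheurer, Traveling wave solutions to combustion models and their singular limits, SIAM J. Math. Anal. 16 (1985), 1207--1242.

\bibitem{BM} E.~Bierstone and P.~Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

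\bibitem{CKL} L.~Caffarelli, A.~Karakhanyan and F.-H.~Lin, The geometry of solutions to a segregation problem for nondivergence systems, J. Fixed Point Theory Appl. 5 (2009), 319--351.

\bibitem{CQ} X.~Chen and Y.~Qi, Propagation of local disturbances in reaction diffusion systems modeling quadratic autocatalysis, SIAM J. Appl. Math. 69 (2008), 273--282.

\bibitem{CX} P.~Collet and J.~Xin, Global existence and large time asymptotic bounds of $L^\infty$ solutions of thermal diffusive combustion systems on $\Rm^n$, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 625--642.

\bibitem{DA} R.~Douaifia and S.~Abdelmalek, Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains, arXiv:2612.17022.

\bibitem{FM} P.~Fife and J.~B.~McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.

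\bibitem{GS} T.~Gallay and S.~Slijep\v{c}evi\'c, Diffusive relaxation to equilibria for an extended reaction-diffusion system on the real line, J. Evol. Equ. 22 (2022).

\bibitem{Gio} V.~Giovangigli, Multicomponent Flow Modeling, Birkh\"auser, 1999.

\bibitem{HLV} M.~Herrero, A.~Lacey and J.~Vel\'azquez, Global existence for reaction-diffusion systems modelling ignition, Arch. Rational Mech. Anal. 142 (1998), 219--251.

\bibitem{JL} W.~Jones and R.~Lindstedt, Global reaction schemes for hydrocarbon combustion, Combust. Flame 73 (1988), 233--249.

\bibitem{LRR} J.~La, J.-M.~Roquejoffre and L.~Ryzhik, work on uniform bounds for a thermo-diffusive system; see the account in~\cite{LR}.

\bibitem{LR} K.~Leontev and L.~Ryzhik, On the uniform bound of solutions to a thermo-diffusive system, arXiv preprint, August 2026.

\bibitem{Lie} G.~Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.

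\bibitem{MP} R.~Martin and M.~Pierre, Nonlinear reaction-diffusion systems, in: Nonlinear Equations in the Applied Sciences, Academic Press, 1992, 363--398.

\bibitem{Pet} I.~Petrovskii, Zur ersten Randwertaufgabe der W\"armeleitungsgleichung, Compositio Math. 1 (1935), 383--419.

\bibitem{P} M.~Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, Milan J. Math. 78 (2010), 417--455.

\bibitem{Sz} G.~Szeg\H{o}, Orthogonal Polynomials, 4th edition, American Mathematical Society, 1975.

\bibitem{W1} W.~Wang, Uniform bounds for a thermo-diffusive system beyond exponential growth, arXiv:2609.06741.

\bibitem{W2} W.~Wang, Blowup profiles for a thermo-diffusive system, arXiv:2612.47828.

\end{thebibliography}

\end{document}
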